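\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{cst}{Compact Surface Theorem}
\newtheorem*{jt}{Jonker's Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Noncompact Submanifolds of Space Forms]{Convexity and Rigidity of Noncompact\\ Submanifolds of Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42 (primary), 53C24, 53C45 (secondary).}
\keywords{isometric immersion -- convexity -- rigidity -- parabolicity -- Ricci curvature.}

\begin{abstract}
De Lima and de Andrade proved that a compact, non-totally geodesic $n$-dimensional submanifold of a sphere or hyperbolic space with semi-definite second fundamental form is a rigid convex hypersurface. We show that neither compactness nor completeness is needed if the asymptotic values of the immersion form a set of zero $(n-2)$-dimensional measure. For complete submanifolds of hyperbolic space, we also replace compactness by intrinsic conditions. We find all pairs $(n,q)$ for which $q$-parabolicity suffices, and obtain sharp volume growth bounds. Finally, we prove that complete immersed hypersurfaces of $\h^{n+1}$, $n\ge3$, with nonnegative Ricci curvature are properly embedded, convex and rigid. This answers a question of Alexander--Currier and Bonini--Ma--Qing.
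\end{abstract}

\maketitle

\section{Introduction}

The theorems of Hadamard and Cohn-Vossen say that a closed surface of positive curvature in $\R^3$ is convex and rigid. Sacksteder \cite{S1,S2} extended them to nonnegatively curved Euclidean hypersurfaces, and do Carmo and Warner \cite{dCW} treated compact hypersurfaces of the other space forms. In higher codimension, the appropriate hypothesis is that the second fundamental form be \emph{semi-definite}, meaning that no shape operator has eigenvalues of both signs. The Euclidean case is due to do Carmo and Lima \cite{dCL} and Jonker \cite{J}.

Let $Q_c^{N}$ denote the sphere $S^N$ if $c=1$, and the hyperbolic space $\h^N$ if $c=-1$. The main theorem of de Lima and de Andrade \cite{LA} concerns a non-totally geodesic isometric immersion $f:M^n\to Q_c^{n+p}$ with semi-definite second fundamental form. It asserts that, if $M$ is compact and connected, then $f$ embeds $M$ onto the boundary of a convex body in a totally geodesic $Q_c^{n+1}$, and is rigid. For compact hypersurfaces, Borisenko \cite{B} has since studied rigidity without smoothness, and Ghomi \cite{G} convexity in spaces of variable curvature.

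As noted in \cite{LA,G}, compactness cannot be replaced by completeness in hyperbolic space. The purpose of this paper is to determine how far it can be relaxed.

A path in $M$ is \emph{divergent} if it eventually leaves every compact set. An \emph{asymptotic value} of $f$ is a point of $S^{n+p}$, or of $\h^{n+p}\cup\partial_\infty\h^{n+p}$, to which $f$ converges along some divergent path. We write $E(f)$ for the set of asymptotic values and $\Hm^s$ for Hausdorff measure, taken in the closed Klein ball if $c=-1$. Throughout, \emph{rigid} means that any isometric immersion of $M$ into $Q_c^{n+1}$ is congruent to $f$. Convex bodies are closed and have interior points, but need not be compact.

\begin{theorem}\label{th-extrinsic}
Let $f:M^n\to Q_c^{n+p}$, $c=\pm1$, $n\ge2$, be a non-totally geodesic isometric immersion with semi-definite second fundamental form, where $M$ is connected and not necessarily complete. If $\Hm^{n-2}(E(f))=0$, then:
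\begin{itemize}
\item[\rm i)] $f$ embeds $M$ onto a dense open subset of the boundary of a convex body in a totally geodesic $Q_c^{n+1}$. The image is the whole boundary if $M$ is complete.
\item[\rm ii)] $M$ is diffeomorphic to a simply connected dense open subset of $S^n$.
\item[\rm iii)] $f$ is rigid.
\end{itemize}
\end{theorem}

The theorem of \cite{LA} is the case $E(f)=\emptyset$. For complete, locally strictly convex hypersurfaces of $\h^{n+1}$ whose asymptotic boundary is one point, embeddedness is due to Epstein \cite{E} for $n=2$, and to Bonini, Ma and Qing \cite{BMQ1} in general. Bonini, Espinar and Qing \cite{BEQ} proved injectivity of the hyperbolic Gauss map for proper horospherically convex hypersurfaces which are regular at infinity and have small asymptotic boundary. Rigidity among convex sets of $\h^3$ with small ideal boundary is studied in \cite{LLR}.

Our second result assumes nothing about the behavior of $f$ at infinity. For $q\ge1$, a manifold $M$ is \emph{$q$-parabolic} if it carries a proper locally Lipschitz function $u\ge0$ with $\int_M|\nabla u|^q<\infty$. Equivalently, its compact sets have zero $q$-capacity. We call $M^n$ \emph{coarsely $n$-parabolic} if there are a proper continuous function $u\ge0$ and a maximal $1$-separated set $\{x_i\}\subset M$ such that
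$$
\sum_i\big(\operatorname{osc}_{B(x_i,1)}u\big)^n<\infty .
$$
Compact manifolds have all of these properties.

\begin{theorem}\label{th-intrinsic}
Let $M^n$ be a complete connected Riemannian manifold satisfying one of the following conditions:
\begin{itemize}
\item[\rm a)] $n\ge4$ and $M$ is $q$-parabolic for some $q\in[1,n]$.
\item[\rm b)] $n=3$ and $M$ is $1$-parabolic.
\item[\rm c)] $n\ge3$ and $M$ is coarsely $n$-parabolic.
\end{itemize}
Then every isometric immersion $f:M^n\to\h^{n+p}$ with semi-definite second fundamental form satisfies {\rm (i)--(iii)} of Theorem \ref{th-extrinsic}. In particular, $f$ is a proper embedding, and any two such immersions are congruent.
\end{theorem}

Write $v(r)$ for the volume of the ball of radius $r$ about a fixed point of $M$.

\begin{corollary}\label{cor-volume}
The conclusions of Theorem \ref{th-intrinsic} hold for a complete connected $M^n$ if $n\ge4$ and $v(r)=O(r^n(\log r)^{n-1})$, or if $n\ge3$ and $\liminf_{r\to\infty}v(r)/r=0$.
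\end{corollary}

The classical substitutes for compactness in $\h^{n+1}$ are pointwise curvature conditions. Currier \cite{C} proved embeddedness for complete hypersurfaces with principal curvatures at least $1$. Alexander and Currier \cite{AC} conjectured that nonnegative sectional curvature suffices, apart from coverings of tubes in $\h^3$, and this was proved in \cite{BMQ1}. Bonini, Ma and Qing \cite{BMQ2} then showed that, for $n\ge3$, a complete noncompact \emph{properly embedded} hypersurface with nonnegative Ricci curvature either has exactly one point at infinity or is a tube of constant radius about a geodesic. Following \cite{AC}, they asked whether this holds for immersed hypersurfaces. Theorem \ref{th-intrinsic}(c) gives the answer.

\begin{theorem}\label{th-ricci}
Let $M^n$, $n\ge3$, be complete and connected, with nonnegative Ricci curvature. Then every isometric immersion $f:M^n\to\h^{n+1}$ is a rigid proper embedding onto the boundary of a convex body. If $M$ is noncompact, then $f(M)$ either has exactly one point at infinity or is a tube of constant radius about a geodesic.
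\end{theorem}

Our last result shows that the hypotheses above are sharp, and that dimension three is a true exception.

\begin{theorem}\label{th-sharp}
Let $\epsilon>0$. For each of the following properties, there is a complete connected hypersurface $f:M^n\to\h^{n+1}$ with semi-definite second fundamental form which has that property and is not an embedding:
\begin{itemize}
\item[\rm i)] $E(f)$ is a round $(n-2)$-sphere and all sectional curvatures are at least $-\epsilon$, for any given $n\ge2$.
\item[\rm ii)] $v(r)$ is bounded, for $n=2$; and $v(r)=O(r)$, for $n=3$.
\item[\rm iii)] $v(r)=O(r^n(\log r)^{n-1+\epsilon})$, for any given $n\ge3$.
\end{itemize}
Consequently, $q$-parabolicity implies embeddedness precisely for the pairs $(n,q)$ listed in {\rm (a)} and {\rm (b)} of Theorem \ref{th-intrinsic}.
\end{theorem}

The method is to cut $M$ by totally geodesic submanifolds of codimension $n-2$. We show that $f$ is a convex embedding as soon as a dense set of these slices have only compact components. On the other hand, a complete noncompact component carries a family of divergent curves which is too large for a parabolic manifold. This use of parabolicity is in the spirit of Zorich's theorem \cite{Z}, and of the injectivity theorem of Ma and Qing \cite{MQ} for conformal immersions of $n$-parabolic manifolds. Those results do not apply here, because the hyperbolic Gauss map need not be quasiconformal for the induced metric.

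Section \ref{sec-prelim} collects the facts we use. Section \ref{sec-tame} derives convexity and rigidity from the compactness of slices, and Section \ref{sec-surfaces} studies noncompact slices. Theorems \ref{th-extrinsic}--\ref{th-ricci} are proved in Section \ref{sec-proofs}, and Theorem \ref{th-sharp} in Section \ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}

Manifolds and immersions are $C^\infty$, and manifolds have no boundary. We put $N=n+p$ and $k=n-2$, and write $M_{\rm tot}$ for the set of totally geodesic points. An immersion with semi-definite second fundamental form will simply be called \emph{semi-definite}. By the Gauss equation, its sectional curvatures are at least $c$. Standard facts on submanifolds can be found in \cite{D}.

We regard $Q_c^N$ as the unit sphere or the upper hyperboloid in $\R^{N+1}$, with coordinates $x_0,\dots,x_N$. Radial projection identifies $\h^N\cup\partial_\infty\h^N$ with a closed ball of $S^N$, and we write $\bar f=f/|f|:M\to S^N$, where $|\cdot|$ is the Euclidean norm. Thus $E(f)=E(\bar f)$. A convex body is the intersection of $Q_c^N$ with a closed convex cone, provided this intersection is a proper subset with interior points.

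Let $\widehat T_x=\R f(x)\oplus f_*T_xM$. The second fundamental forms of $f$ at $x$, in the various normal directions, are the Hessians of the functions $\ell\circ f$, where $\ell$ is a linear form vanishing on $\widehat T_x$. The same is true in Euclidean space, viewed as $\{x_0=1\}$. Multiplying $f$ by a positive function multiplies these Hessians by a positive number. So semi-definiteness and the set $M_{\rm tot}$ are projectively invariant, as observed in \cite{dCW,LA}.

For a linear map $\lambda:\R^{N+1}\to\R^k$, we call
$$
Z(\lambda)=\{x\in M\,;\ \lambda(f(x))=0\}
$$
a \emph{slice}. It is \emph{regular} at $x\in Z(\lambda)$ if $d(\lambda\circ f)_x$ has rank $k$, and it is then a surface near $x$. A linear form which vanishes to first order on this surface at $x$ differs from one vanishing on $\widehat T_x$ by a combination of the components of $\lambda$. Therefore \emph{regular slices of a semi-definite immersion are semi-definite}. Moreover, a regular slice is totally geodesic at $x$ if and only if the second fundamental form of $f$ vanishes on its tangent plane.

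We need two known results, both for surfaces only. The first combines \cite[Theorem 1]{LA} with \cite[Theorem 1.1]{dCW}. The second is from \cite{J}.

\begin{cst}
A semi-definite immersion of a compact connected surface into $S^N$ is an embedding. Its image is either a great $2$-sphere, or the boundary of a convex body lying in an open hemisphere of a great $3$-sphere. In the second case, it is rigid in that $3$-sphere.
\end{cst}

In particular, every hyperplane section of such a surface is connected, and a linear form vanishing to first order at one of its points does not change sign on it.

\begin{jt}
A semi-definite isometric immersion of a complete connected surface into $\R^N$ is either a cylinder over a curve, or an embedding onto the boundary of a convex body in a $3$-dimensional affine subspace.
\end{jt}

We also use the following elementary fact.
\begin{itemize}
\item[\bf (N)] If $\Phi:Y\to Y'$ is a smooth map whose rank is everywhere at least $\dim Y-d$, and $\Hm^s(E)=0$, then $\Hm^{s+d}(\Phi^{-1}(E))=0$.
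\end{itemize}
Indeed, $\Phi$ is locally the first component of an embedding into $Y'\times\R^d$, and $\Hm^{s+d}(E\times\R^d)=0$.

\section{Tame Immersions}\label{sec-tame}

In this section, $n\ge3$, $M$ is connected, and $f:M^n\to Q_c^N$ is semi-definite and non-totally geodesic.

\begin{definition}
A linear map $\lambda$, or its slice, is \emph{good} if $Z(\lambda)$ is regular everywhere and all of its components are compact. The immersion $f$ is \emph{tame} if the good maps are dense among all linear maps $\R^{N+1}\to\R^k$.
\end{definition}

For $m\le3$, the $m$-tuples of points of $M$ with linearly independent images form a dense open set $M_m$. Let $X_m$ be the vector bundle over $M_m$ consisting of the $(x_1,\dots,x_m,\lambda)$ with all $x_i\in Z(\lambda)$. Then:
\begin{itemize}
\item[\bf (G)] If $f$ is tame, the points of $X_m$ with $\lambda$ good are dense in $X_m$.
\end{itemize}
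To see this, note that the span of $f(x_1),\dots,f(x_m)$ meets $f_*T_{x_i}M$ in dimension at most $2$. So a generic $\lambda$ in each fiber is regular at every $x_i$. By the implicit function theorem, good slices close to $Z(\lambda)$ then pass close to every $x_i$.

\begin{proposition}\label{prop-connected}
If $f$ is tame, every nonempty good slice is connected.
\end{proposition}

\begin{proof}
Let $X^*\subset X_2$ consist of the $(x,y,\lambda)$ for which the components of $Z(\lambda)$ through $x$ and $y$ are compact and regular. Write $X^*=X^+\cup X^-$, where the two components coincide on $X^+$ and differ on $X^-$. A compact regular component has arbitrarily thin tubular neighborhoods which all sufficiently close slices meet in exactly one compact regular component. Hence $X^+$ and $X^-$ are open. Their projections $R^+,R^-\subset M_2$ are open too, and $X^*$ and $R^+\cup R^-$ are dense by (G). It suffices to prove that $R^-=\emptyset$.

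\emph{Step 1: $R^+\cap R^-=\emptyset$.} Suppose that $(x,y,\lambda)\in X^+$ and $(x,y,\mu)\in X^-$, and put
$$
\lambda^j=(\mu_1,\dots,\mu_j,\lambda_{j+1},\dots,\lambda_k),\qquad 0\le j\le k.
$$
Each map $(x,y,\lambda,\mu)\mapsto(x,y,\lambda^j)$ is a submersion from $X_2\oplus X_2$ to $X_2$. After a small perturbation, we may therefore assume that every $(x,y,\lambda^j)$ lies in $X^*$. If $x$ and $y$ lie in one component $\Sigma$ of $Z(\lambda^j)$, then the hyperplane section $\Sigma\cap\{\mu_{j+1}\circ f=0\}$ is a connected subset of $Z(\lambda^{j+1})$ containing both. By induction $(x,y,\mu)\in X^+$, a contradiction.

\emph{Step 2: If $(x,y),(y,z)\in R^+$, then $(x,z)\notin R^-$.} Otherwise, by openness and (G), we may assume that $x,y,z$ lie on a good slice. By Step 1, they lie in one component of it. Thus $(x,z)\in R^+\cap R^-$, which is impossible.

\emph{Step 3: Every point has a neighborhood $U$ with $(U\times U)\cap R^-=\emptyset$.} For suitable linear forms $\ell_0,\dots,\ell_n$, the functions $(\ell_i/\ell_0)\circ f$ map a neighborhood $U$ diffeomorphically onto a ball of $\R^n$. In this chart, affine $2$-planes are slices. So any two points $x,y\in U$ are joined by an arc in the regular part of a slice. The arc persists in nearby good slices, and hence $(x,y)$ is in the closure of $R^+$. This closure misses the open set $R^-$.

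Now suppose that $(x,z)\in R^-$. Choose points $x=y_0,y_1,\dots,y_l=z$ such that consecutive ones lie in a common neighborhood as in Step 3. Perturb them so that all pairs $(y_i,y_j)$, $i\ne j$, belong to $R^+\cup R^-$. Consecutive pairs are then in $R^+$. By Step 2 and induction, $(y_0,y_l)\in R^+$, contrary to Step 1.
\end{proof}

Let $V$ be the linear span of $f(M)$, and $\cC\subset V$ the closed convex cone generated by $f(M)$. Taking boundaries in $V$, we put
$$
\cS=\partial\cC\cap S^N,\qquad \Lambda=\cS-\bar f(M).
$$
A $4$-dimensional subspace of $V$ is \emph{secant} if it meets both $f(M)$ and the interior of $\cC$.

\begin{proposition}\label{prop-convex}
If $f$ is tame, then $\dim V=n+2$, and $\bar f$ embeds $M$ onto a dense open subset of $\cS$. Assertions {\rm (i)} and {\rm (ii)} of Theorem \ref{th-extrinsic} hold. Furthermore:
\begin{itemize}
\item[\rm a)] The secant subspaces form an open set, in which those missing $\Lambda$ are open and dense.
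\item[\rm b)] $\Lambda$ contains no smooth submanifold of dimension $n-2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\ell$ be a linear form vanishing on $\widehat T_x$. We claim that $\ell\circ f$ does not change sign. Suppose that $\ell(f(y))<0<\ell(f(z))$. By (G), after perturbing $x,y,z$ and $\ell$, the three points lie on a good slice. This slice is connected, and we contradict the Compact Surface Theorem.

Consequently, the nonzero forms on $V$ which vanish on $\widehat T_x$ split, according to the sign of $\ell\circ f$, into two disjoint relatively closed sets interchanged by $\ell\mapsto-\ell$. So $\widehat T_x$ has codimension at most one in $V$. As $f$ is not totally geodesic, $\dim V=n+2$. Each $\widehat T_x$ supports $\cC$, whence $\cC\ne V$ and $\bar f(M)\subset\cS$.

Let $e$ be an interior point of $\cC$. Every line parallel to $e$ meets $\partial\cC$ exactly once, so projection along $e$ induces a bi-Lipschitz homeomorphism from $\cS$ to the sphere $S^n$ of rays of $V/\R e$. Its composition with $\bar f$ is a local diffeomorphism, since $e\notin\widehat T_x$. In particular, $\bar f:M\to\cS$ is open. If it were not injective, two disjoint open sets would have the same image, and a good slice meeting them would not be embedded. Thus $\bar f$ is an embedding and $\Lambda$ is compact.

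A secant subspace $P$ lies in no supporting hyperplane, so it is transverse to $f$. Hence being secant is an open condition. For a dense set of secant subspaces we have $P=V\cap\ker\lambda$ with $\lambda$ good. In that case the topological $2$-sphere $P\cap\cS$ contains the closed surface $\bar f(Z(\lambda))$, and so equals it. This proves (a).

Every point of $\cS$ lies on a secant subspace. Applying (a) to nearby subspaces, we see that $\bar f(M)$ is dense in $\cS$. If $\Lambda$ contained an $(n-2)$-dimensional submanifold, some secant subspace would meet it transversally. So would all nearby ones, contrary to (a). This proves (b).

View $M$ as an open subset of $S^n$ as above. Any loop in $M$ is homotopic to a spherical polygon whose vertices are the projections of points $v_1,\dots,v_l\in f(M)$, indexed cyclically. Take also $v_0\in f(M)$. By (a), after a small perturbation of $e,v_0,\dots,v_l$, each quadruple $e,v_0,v_i,v_{i+1}$ spans a secant subspace missing $\Lambda$. The spherical triangles $v_0v_iv_{i+1}$ then lie in $M$ and fill the polygon. This gives (ii).

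Finally, suppose that some point of $\Lambda$ belongs to $Q_c^N$. Join a nearby point of $f(M)$ to it by a short rectifiable path in $\partial\cC\cap Q_c^N$. Up to its first point in $\Lambda$, this is a divergent path of finite length in $M$, so $M$ is not complete. Therefore (i) holds, with the convex body $\cC\cap Q_c^N$.
\end{proof}

The use of Sard's theorem in the next proof goes back to Sacksteder \cite{S1}.

\begin{proposition}\label{prop-tot}
If $f$ is tame, then $M-M_{\rm tot}$ is connected.
\end{proposition}

\begin{proof}
Consider first a smooth closed convex surface $\Sigma\subset\R^3$, with Gauss map $G$. By Sard's theorem applied to each coordinate of $G$, the compact set $G(\Sigma_{\rm tot})$ is totally disconnected. Its complement $O\subset S^2$ is thus connected. Since $G$ is a closed surjection with connected fibers, $G^{-1}(O)$ is connected. It is also dense in $\Sigma-\Sigma_{\rm tot}$, where $G$ is nowhere locally constant. So $\Sigma-\Sigma_{\rm tot}$ is connected. By projective invariance, the same holds for good slices.

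Now let $(x,y)\in M_2$, with $x,y\notin M_{\rm tot}$. Choose $X\in T_xM$ with nonzero normal curvature. Some $\lambda$ vanishing on $f(x)$, $f(y)$ and $f_*X$ is regular at $x$. Hence the condition that $Z(\lambda)$ be regular and non-totally geodesic at $x$ holds off a proper algebraic subset of the fiber of $X_2$ over $(x,y)$. The same is true at $y$. By (G), there is a good slice with non-totally geodesic points arbitrarily close to $x$ and to $y$. By the first paragraph, $x$ and $y$ lie in the same component of $M-M_{\rm tot}$.
\end{proof}

The first step of the next proof is Ferus's argument for Sacksteder's rigidity theorem (see \cite[Chapter 6]{D}). The remaining steps replace the use of compactness.

\begin{proposition}\label{prop-rigid}
Let $f$ be tame. Assume either that $c=-1$ and $M$ is complete, or that $\Hm^{n-2}(E(f))=0$. Then $f$ is rigid.
\end{proposition}

\begin{proof}
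Regard $f$ as a hypersurface of $Q_c^{n+1}\subset V$, and let $g:M\to Q_c^{n+1}$ be another isometric immersion. Since $M$ is orientable, $f$ and $g$ have globally defined shape operators $A$ and $\tilde A$. Let $W$ be the open set where $\tilde A\ne A$ and $\tilde A\neq-A$. It suffices to show that $W=\emptyset$. Indeed, the sign in $\tilde A=\pm A$ is then constant by Proposition \ref{prop-tot}, and the fundamental theorem of hypersurfaces applies.

Put
$$
\Delta=\ker A\cap\ker\tilde A,\qquad \nu=\dim\Delta,\qquad L_x=\R f(x)\oplus f_*\Delta(x).
$$
By the Gauss equation, $A$ and $\tilde A$ induce the same map on bivectors. So $\tilde A=\pm A$ if $A$ has rank at least $3$, the kernels agree if $A$ has rank $2$, and otherwise both ranks are at most $1$. Hence $n-2\le\nu\le n-1$ on $W$.

Let $\cC_0=\cC\cap(-\cC)$, a linear subspace contained in $\partial\cC$. No $f(x)$ lies in $\cC_0$. Otherwise $\cC$ would be a cone with vertex at a smooth point of its boundary, hence a half-space, and $f$ would be totally geodesic. Thus $\cC_0\cap S^N\subset\Lambda$, and Proposition \ref{prop-convex}(b) gives $\dim\cC_0\le n-2$. Note that $\cC_0=0$ if $c=-1$. Define an open set $W'$ by
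$$
W'=\begin{cases}W&\text{if }\dim\cC_0<n-2,\\
\{x\in W\,;\ \cC_0\not\subset L_x\}&\text{if }\dim\cC_0=n-2.\end{cases}
$$
In Steps 1--4, we assume that $W'\ne\emptyset$ and reach a contradiction. Let $U\subset W'$ be the open set on which $\nu|_{W'}$ is minimal.

\emph{Step 1: A geodesic tangent to $\Delta$ at a point of $U$ stays in $U$ as long as it is defined.} By the Codazzi equations, $\Delta$ is a totally geodesic foliation of $U$. The subspace $L_x$ is constant on each leaf, and $f$ maps geodesics of the leaves to geodesics. Let $\gamma:[0,a]\to M$ be a unit speed geodesic with $\gamma([0,a))$ in a leaf. Extend $\gamma'$ locally to a section $T$ of $\Delta$, and let $CX$ be the component of $-\nabla_XT$ in $\Delta^\perp$. In a parallel frame of $\Delta^\perp$ along $\gamma$, the Codazzi and Gauss equations give
$$
A'=AC,\qquad \tilde A'=\tilde AC,\qquad C'=C^2+cI.
$$
The solution of $J'=-CJ$, $J(0)=I$, satisfies $J''=-cJ$, so it extends to $t=a$. Moreover $AJ=A(0)$ and $\tilde AJ=\tilde A(0)$. As $A(0)$ and $\tilde A(0)$ have no common kernel in $\Delta^\perp$, the matrix $J(a)$ is invertible. It follows that $\gamma(a)\in W$ and $L_{\gamma(a)}=L_{\gamma(0)}$, whence $\gamma(a)\in U$.

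\emph{Step 2: Extending the leaves.} Let $D\subset U$ be a small disc of dimension $n-\nu$ transverse to $\Delta$. Consider the $n$-manifold
$$
Y=\{(w,v)\,;\ w\in D,\ v\in L_w,\ |v|=1\}
$$
and the map $\Phi(w,v)=v$. Following the leaves, we identify a neighborhood $U_0$ of $D$ with an open subset of $Y$ on which $\Phi=\bar f$.

For $v\in L_w$, differentiating a local section of $L$ through $v$ gives a map $\beta_v:T_wD\to V/L_w$. It depends only on $v$, and does so linearly. The rank of $\Phi$ at $(w,v)$ is $\nu+\operatorname{rank}\beta_v$. Since $\beta_{f(w)}\ne0$, the set $L_w^0=\{v\,;\ \beta_v=0\}$ is a proper subspace of $L_w$. On the open set $Y'=\{(w,v)\in Y\,;\ v\notin L^0_w\}$, which contains $U_0$, the rank of $\Phi$ is at least $\nu+1\ge n-1$.

\emph{Step 3: The complete hyperbolic case.} By Step 1, the leaves are complete. So $\Phi$ maps the hypersurface $Y_\infty\subset Y$ of future null directions into $\Lambda$. The null vectors span $L_w$, and therefore $Y_\infty$ meets $Y'$. At such a point $\Phi|_{Y_\infty}$ has rank at least $n-2$. This contradicts Proposition \ref{prop-convex}(b).

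\emph{Step 4: The case $\Hm^{n-2}(E(f))=0$.} By (N), the set $E'=Y'\cap\Phi^{-1}(E(f))$ is $\Hm^{n-1}$-null. Let $\mathcal G$ be the manifold of great circles in the fibers of $Y\to D$. The pairs formed by such a circle and one of its points make up a bundle over $Y$ of total dimension $\dim\mathcal G+1$. By (N), the preimage of $E'$ in it is $\Hm^{\dim\mathcal G}$-null. Hence almost every circle misses $E'$.

Take $x\in U_0$, lying over $w\in D$, and a unit vector $X\in\Delta(x)$ whose circle misses $E'$. Let $\gamma$ be the maximal geodesic of $M$ with initial velocity $X$. By Step 1, $\bar f\circ\gamma$ runs along that circle. Suppose that its spherical length is less than $\pi$. Then $\gamma$ diverges in both directions, and the two limits of $\bar f\circ\gamma$ are linearly independent points of $E(f)$. Both must lie in $L_w^0$. But then $f(x)\in L_w^0$, contrary to $U_0\subset Y'$.

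So the length is at least $\pi$, and the closure of $\bar f\circ\gamma$ contains two antipodal points. Thus the plane spanned by $f(x)$ and $f_*X$ meets $\cC_0$ nontrivially. By continuity, this holds for all $x\in U_0$ and all unit $X\in\Delta(x)$. Since $f(x)\notin\cC_0$, we get $\dim(\cC_0\cap L_x)=\nu\ge n-2$. Hence $\dim\cC_0=n-2$ and $\cC_0\subset L_x$, contrary to $x\in W'$.

\emph{Step 5: Conclusion.} We now know that $W'=\emptyset$, and it remains to consider the case $c=1$, $\dim\cC_0=n-2$. Let $e\in\cC_0$ and $\psi=\langle e,f\rangle$. Since $e$ lies in every supporting hyperplane of $\cC$, we have $e=\psi f+f_*\nabla\psi$. Differentiation gives $\nabla^2\psi=-\psi I$ and $A\nabla\psi=0$. We also have $\tilde A\nabla\psi=0$. This is clear off $W$, and holds on $W$ because $\cC_0\subset L_x$ there. Therefore $\tilde e=\psi g+g_*\nabla\psi$ is constant, $|\tilde e|=|e|$, and $\langle\tilde e,g\rangle=\psi$. After composing $g$ with an orthogonal map, we have $\tilde e=e$ for all $e\in\cC_0$. So
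$$
f=f_0+\rho f_1,\qquad g=f_0+\rho g_1,
$$
where $f_0$ takes values in $\cC_0$, $\rho>0$, and $f_1,g_1$ take values in the unit sphere $S^3$ of $\cC_0^\perp$. The maps $f_1$ and $g_1$ pull the metric of $S^3$ back to the same tensor, which has rank $2$ because $\cC_0\subset\widehat T_x$. In particular, both are constant on the leaves of the foliation $\ker df_1$.

Let $P$ be a secant subspace missing $\Lambda$, and $Z=f^{-1}(P)$. Then $P\cap\cC_0=0$, so $P$ projects isomorphically onto $\cC_0^\perp$. Hence $f_1|_Z$ is a closed, non-totally geodesic convex surface of $S^3$, and $g_1|_Z$ is isometric to it. By the Compact Surface Theorem, $g_1=f_1$ on $Z$ up to an orthogonal map of $\cC_0^\perp$. As $Z$ is transverse to $\ker df_1$, the immersions $f$ and $g$ are congruent near $Z$. So $Z\cap W=\emptyset$. By Proposition \ref{prop-convex}(a), such surfaces $Z$ meet every nonempty open set, and thus $W=\emptyset$.
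\end{proof}

\section{Complete Noncompact Surfaces}\label{sec-surfaces}

In this section, $f:\Sigma\to\h^N$ is a semi-definite isometric immersion of a complete, connected, noncompact surface. Here and in the next section, we write
$$
\omega=\frac1{x_0\circ f},\qquad F=\omega\cdot(x_1,\dots,x_N)\circ f.
$$
Thus $F$ is the immersion $f$ seen in the Klein ball $B^N$, and $1/\omega$ is the hyperbolic cosine of the distance to its center. We have $|dF|\le\omega\le1$.

We first find a convex cap which reaches the sphere at infinity. The use of caps goes back to van Heijenoort \cite{H}, and the device of sending a hyperplane to infinity appears in \cite{dCW}.

\begin{proposition}\label{prop-cap}
Suppose that some shape operator of $f$ is definite. Then there are an affine function $\ell$, a number $\tau$, an open set $D\subset\Sigma$, and a compact convex body $K\subset\{\ell\le\tau\}$ of a $3$-dimensional affine subspace, such that:
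\begin{itemize}
\item[\rm i)] $F$ embeds $D$ onto $\partial K\cap\{\ell<\tau\}\neq\emptyset$, and $K\cap\{\ell<\tau\}\subset B^N$.
\item[\rm ii)] $K$ contains a point $\xi\in\partial B^N$.
\end{itemize}
\end{proposition}

\begin{proof}
Almost every height function is a Morse function. So we can choose $\ell$ such that $h=\ell\circ F$ is a Morse function with a local minimum at some point $o$, and $h(o)=0$. By semi-definiteness, all critical points of $h$ are strict local extrema. For $t>0$, let $D_t$ be the component of $\{h<t\}$ containing $o$.

Call $t$ \emph{admissible} if $h:D_t\to(-\infty,t)$ is proper. In this case, the projective transform
$$
\frac{F-F(o)}{t-h}:D_t\to\R^N
$$
is proper, because the linear part of $\ell$ takes the value $h/(t-h)$ on it. It is therefore complete. It is also semi-definite, and it is not a cylinder. By Jonker's Theorem, it embeds $D_t$ onto the boundary of a $3$-dimensional convex body. The linear part of $\ell$ has a unique minimum on this body, so its sublevel sets there are compact. Transforming back and taking the closure, we obtain a body $K_t$ for which (i) holds with $D=D_t$ and $\tau=t$.

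Given $x\in D_t$, cut $K_t$ by a plane through $F(o)$, $F(x)$ and an interior point. The section is bounded by a convex curve in the closed unit ball. Hence:
\begin{itemize}
\item[$(*)$] $x$ is joined to $o$ by an arc in $D_t\cap\{h\le h(x)\}$ whose image under $F$ has Euclidean length at most $2\pi$.
\end{itemize}

The closure $\overline{D_t}$ is compact for small $t$, but not for large $t$, since $h$ is bounded. Let $\tau$ be the supremum of the $t$ for which it is compact. Every $t\in(0,\tau)$ is admissible. By $(*)$, we have $D_{t'}\cap\{h<t\}=D_t$ for $t<t'<\tau$. Since $D_\tau$ is the union of these $D_{t'}$, it follows that $\tau$ is admissible. Put $D=D_\tau$ and $K=K_\tau$.

Suppose that (ii) fails. Then the Euclidean and hyperbolic metrics are comparable on $K$. By $(*)$ and completeness, $\overline D$ is compact. Each point of $\partial D$ is a regular point or a strict local maximum of $h$, so $\overline D$ is open in $\{h\le\tau\}$. It therefore has a compact neighborhood on whose boundary $h>\tau$. This neighborhood contains $D_t$ for some $t>\tau$, contrary to the choice of $\tau$.
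\end{proof}

\begin{proposition}\label{prop-curves}
There are an open set $\Omega\subset\Sigma$, a continuous function $\delta>0$ on $\Omega$, and a submersion $\theta$ of $\Omega$ onto a bounded open interval $I$, such that each fiber $\gamma_t=\theta^{-1}(t)$ is a curve which diverges in $\Sigma$ at one end, and:
\begin{itemize}
\item[\rm i)] $\omega|\nabla\theta|$ is bounded.
\item[\rm ii)] $\int_{\gamma_t}(\omega^k|\nabla\theta|)^{1/(k+1)}\,ds<\infty$ for all $t\in I$ and $k\ge2$.
\item[\rm iii)] $|\theta(x)-\theta(y)|\le\delta(x)$ whenever $x,y\in\Omega$ and $\operatorname{dist}(f(x),f(y))\le3$.
\item[\rm iv)] $\int_{\gamma_t}(\omega^k\delta)^{1/(k+1)}\,ds<\infty$ for all $t\in I$ and $k\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
The letter $C$ denotes positive constants.

\emph{Case 1: No shape operator is definite.} Then $\Sigma$ has curvature $-1$. Suppose that $f$ is not totally geodesic. A traceless semi-definite operator vanishes, so all shape operators at a point are proportional. Thus the index of relative nullity is $1$ on $\Sigma-\Sigma_{\rm tot}$. This is its minimum value, and so $\Sigma-\Sigma_{\rm tot}$ is foliated by complete geodesics which $f$ maps onto geodesics \cite[Chapter 5]{D}. If $f$ is totally geodesic, then $\Sigma=\h^2$, and we use the foliation by the perpendiculars to a geodesic.

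Let $\sigma(t)$, $t\in I$, be a short unit speed arc orthogonal to the leaves. Each leaf is globally minimizing, so it meets $\sigma$ at most once. Let $\gamma_t(s)$, $s>0$, be the half-leaves issuing from one side of $\sigma$. They fill an open set $\Omega$, with metric $ds^2+j^2dt^2$. Here $j=a(t)e^s+b(t)e^{-s}$, with $a+b=1$. Since the complete leaves belong to a smooth foliation, $j$ vanishes for no $s\in\R$. Hence $a,b\ge0$, and $j\ge e^{-s}$ for $s>0$. For $\theta=t$, we get $|\nabla\theta|\le e^s$, while $\omega\le Ce^{-s}$. All four assertions follow, with $\delta$ equal to the length of $I$.

\emph{Case 2: Some shape operator is definite.} The body $K$ of Proposition \ref{prop-cap} spans a totally geodesic $\h^3$. We use its upper half-space model with $\xi=\infty$, cylindrical coordinates $(r,\theta,z)$, and $\rho^2=r^2+z^2$. Since $\ell(\xi)=\tau$, the region $\{\ell<\tau\}$ is either all of $\h^3$ or one side of a vertical plane. We can thus arrange that the point $r=0$, $z=1$ is interior to $K$, and that $\ell<\tau$ on $\{|\theta|\le\pi/2,\ z\ge0\}$. Choose $r_0>0$ such that the disc $\{r\le r_0,\ z=1\}$ is interior to $K$. Identifying $D$ with its image, put
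$$
\Omega=D\cap\{r>r_0,\ |\theta|<\pi/2\}.
$$
The vertical planes through the axis meet the interior of $K$. So they are transverse to $D$, and $\theta$ is a submersion on $\Omega$.

On the half-plane $\{\theta=t\}$, the functions $r$ and $w=\rho^2$ are projective coordinates. In them, the section of $K$ is a closed convex subset of $\{r\ge0\}$ contained in $\{w>r^2\}$. It is invariant under upward translations, since $\xi\in K$. Therefore $\gamma_t$ is the graph of a convex function $w(r)$, possibly followed by a vertical half-line, and $\rho\to\infty$ along it. In particular, $\gamma_t$ diverges.

We next bound its Euclidean length in the $(r,z)$-plane. If $z'(a)=0$, the convexity of $w$ gives $z(b)^2\ge z(a)^2-(b-a)^2$, and so $z(a)-z(b)\le|b-a|$. Thus, on each maximal interval of descent, $z$ drops by no more than $r$ increases. The only possible exception is an initial interval, on which $z$ drops by at most $1$. Up to any point with $\rho\le R$, the total descent of $z$ is then at most $R+1$, and its total ascent at most $2R+1$. So $\gamma_t\cap\{\rho\le R\}$ has Euclidean length at most $4R+2$. Summing over dyadic ranges of $\rho\geq r_0$, we obtain
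\begin{equation}\label{eq-length}
\int_{\gamma_t}\rho^{-\beta}\,dl<\infty\qquad\text{for all }\beta>1,
\end{equation}
where $dl=z\,ds$ is the Euclidean line element.

The hyperbolic cosine of the distance to the point $r=0$, $z=1$ is $(\rho^2+1)/2z$. Hence, on $\Omega$,
$$
\omega\le Cz/\rho^2,\qquad |\nabla\theta|\le z/r\le z/r_0 .
$$
This gives (i). The hyperbolic ball of radius $3$ about a point at height $z$ projects onto a horizontal disc of radius $z\sinh3$. Considering separately $r\ge2z\sinh3$ and $r<2z\sinh 3$, we get (iii) with $\delta=Cz/\rho$. Finally,
$$
(\omega^k|\nabla\theta|)^{\frac1{k+1}}\,ds\le C\rho^{-\frac{2k}{k+1}}\,dl,\qquad
(\omega^k\delta)^{\frac1{k+1}}\,ds\le C\rho^{-\frac{2k+1}{k+1}}\,dl,
$$
so (ii) and (iv) follow from \eqref{eq-length}.
\end{proof}

\section{Proofs of Theorems \ref{th-extrinsic}--\ref{th-ricci}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{th-extrinsic}]
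Let $n\ge3$. The pairs $(v,\lambda)$ with $v\in S^N$ and $\lambda(v)=0$ form a vector bundle of rank $kN$ over $S^N$. By (N), the part lying over $E(f)$ is $\Hm^{k(N+1)}$-null. Since the maps $\lambda$ form a space of dimension $k(N+1)$, the kernel of almost every $\lambda$ misses $E(f)$. By Sard's theorem, almost every slice is also regular.

For such a $\lambda$, give a component $\Sigma$ of $Z(\lambda)$ the metric induced by $\bar f$. This metric is complete, because a divergent path of finite length would produce a point of $E(f)\cap\ker\lambda$. Its curvature is at least $1$, so $\Sigma$ is compact by the Bonnet--Myers theorem. Thus $f$ is tame, and Propositions \ref{prop-convex} and \ref{prop-rigid} apply.

If $n=2$, the hypothesis says that $E(f)=\emptyset$. The same argument shows that $M$ is compact, and the statement is that of \cite[Theorem 1]{LA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-intrinsic}]
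It suffices to prove that $f$ is tame. Indeed, $f$ is then not totally geodesic, as it has nonempty compact slices, so Propositions \ref{prop-convex} and \ref{prop-rigid} give (i)--(iii). A second semi-definite immersion also lies in a totally geodesic $\h^{n+1}$, and is congruent to $f$ by (iii).

Fix a linear map $\Pi:\R^N\to\R^k$, and put $Z_y=(\Pi\circ F)^{-1}(y)$. This is the slice defined by $\lambda(x)=\Pi(x_1,\dots,x_N)-x_0y$, and every $\lambda$ has this form for some $\Pi$ and $y$. We show that $Z_y$ is good for almost every $y\in\R^k$. By Sard's theorem, we need only consider regular values $y$.

\emph{Cases {\rm (a)} and {\rm (b)}.} Let $u$ be proper, with $\int_M|\nabla u|^q<\infty$. By approximation, we may take $u$ smooth. The Jacobian of $\Pi\circ F$ is at most $C\omega^k$, so the coarea formula gives
$$
\int_{Z_y}|\nabla u|^q\omega^{-k}<\infty\qquad\text{for almost every }y.
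$$
Suppose that such a $Z_y$ has a noncompact component $\Sigma$. Being closed in $M$, it is complete, and Proposition \ref{prop-curves} applies to it. The function $m=\omega^k|\nabla\theta|$ is bounded on $\Omega$, since $k\ge1$. By the coarea formula for $\theta$, there is a $t$ with
$$
\int_{\gamma_t}|\nabla u|^q\,m^{-1}\,ds<\infty .
$$
If $q=1$, it follows that $\int_{\gamma_t}|\nabla u|\,ds<\infty$. If $1<q\le n$ and $n\ge4$, then $m^{1/(q-1)}\le Cm^{1/(k+1)}$. By H\"older's inequality and Proposition \ref{prop-curves}(ii),
$$
\int_{\gamma_t}|\nabla u|\,ds\le
\Big(\int_{\gamma_t}|\nabla u|^qm^{-1}ds\Big)^{\frac1q}
\Big(\int_{\gamma_t}m^{\frac1{q-1}}ds\Big)^{\frac{q-1}q}<\infty .
$$
In both cases, the proper function $u$ is bounded on a divergent curve, which is absurd.

\emph{Case {\rm (c)}.} Let $u$ and $\{x_i\}$ be as in the definition. Put $B_i=B(x_i,1)$, $a_i=\operatorname{osc}_{B_i}u$ and $\omega_i=\omega(x_i)$. The balls $B_i$ cover $M$. The sectional curvatures are at least $-1$, so the balls $B(x_i,2)$ have bounded overlap by the Bishop--Gromov theorem. As $\log\omega$ is $1$-Lipschitz, $\omega$ is comparable to $\omega_i$ on $B(x_i,2)$. In particular, $\Pi(F(B_i))$ has measure at most $C\omega_i^k$. Integrating in $y$, we find that
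$$
\sum_{B_i\cap Z_y\ne\emptyset}a_i^n\omega_i^{-k}<\infty\qquad\text{for almost every }y.
$$
Suppose that such a $Z_y$ has a noncompact component, and apply Proposition \ref{prop-curves} to it. If $B_i$ meets $\Omega$, let $\delta_i>0$ be the oscillation of $\theta$ on $B_i\cap\Omega$. The $t$ for which $\gamma_t$ meets $B_i$ form a set of measure at most $\delta_i$. So there is a $t$ with
$$
\sum_{i\in\mathcal I}a_i^n(\omega_i^k\delta_i)^{-1}<\infty,\qquad
\text{where }\ \mathcal I=\{i\,;\ B_i\cap\gamma_t\ne\emptyset\}.
$$
For $i\in\mathcal I$, the curve $\gamma_t$ has a subarc of length $1$ in $B(x_i,2)$. On it $\delta_i\le2\delta$, by Proposition \ref{prop-curves}(iii). Bounded overlap and Proposition \ref{prop-curves}(iv) now give
$$
\sum_{i\in\mathcal I}(\omega_i^k\delta_i)^{\frac1{n-1}}\le C\int_{\gamma_t}(\omega^k\delta)^{\frac1{k+1}}ds<\infty .
$$
By H\"older's inequality, $\sum_{i\in\mathcal I}a_i<\infty$. This is impossible, since the intervals $u(B_i)$, $i\in\mathcal I$, cover the unbounded interval $u(\gamma_t)$.
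\end{proof}

In the next two proofs, $d$ denotes the distance to a fixed point of $M$.

\begin{proof}[Proof of Corollary \ref{cor-volume}]
In the first case, take $u=\log\log\log(d+100)$. For large $j$, the annulus $\{2^j\le d<2^{j+1}\}$ contributes at most $Cj^{-1}(\log j)^{-n}$ to $\int_M|\nabla u|^n$. So $M$ is $n$-parabolic.

In the second case, choose $r_j$ with $r_{j+1}\ge2r_j$ and $v(r_j)\le2^{-j}r_j$. Let $u$ be a continuous function of $d$ which increases linearly by $1$ on each interval $[r_j/2,r_j]$ and is locally constant elsewhere. Then $\int_M|\nabla u|<\infty$, and $M$ is $1$-parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ricci}]
Let $\kappa_i$ be the principal curvatures and $H$ their sum. The Gauss equation gives $\kappa_iH\ge\kappa_i^2+n-1>0$, so $f$ is semi-definite. By the Bishop--Gromov theorem, a $1$-separated set has at most $(4r+1)^n$ points in $\{d\le r\}$. For $u=\log\log(d+100)$, the unit balls centered in the $j$-th dyadic annulus therefore contribute at most $Cj^{-n}$ to $\sum_i(\operatorname{osc}_{B(x_i,1)}u)^n$. Thus $M$ is coarsely $n$-parabolic, and Theorem \ref{th-intrinsic} gives the first assertion. Since $f$ is now a proper embedding, the second follows from the theorem of \cite{BMQ2} quoted in the introduction.
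\end{proof}

\section{Proof of Theorem \ref{th-sharp}}\label{sec-examples}

All of the examples are coverings of rotational hypersurfaces. Let $\Gamma$ be a closed convex curve in the closed Klein disc which is symmetric in both axes, meets the unit circle exactly at $(\pm1,0)$, and is smooth elsewhere. The hypersurface
$$
\{(x,y)\in\R^{n-1}\times\R^2\,;\ (|x|,|y|)\in\Gamma,\ y\ne0\}\subset B^{n+1}
$$
bounds a convex body of $\h^{n+1}$. It is complete and diffeomorphic to $\R^{n-1}\times S^1$. Its connected double covering $f:M\to\h^{n+1}$ is complete and semi-definite, and is not an embedding.

Let $(s,\psi)$ be hyperbolic polar coordinates in the disc. Let $t$ be hyperbolic arc length on the part of $\Gamma$ in the first quadrant, measured from $\psi=\pi/2$. Then
\begin{equation}\label{eq-volume}
dt^2=ds^2+\sinh^2\!s\,d\psi^2,\qquad v(r)\le C\int_0^r a^{n-2}b\,dt,
\end{equation}
where $a=\sinh s\cos\psi$ and $b=\sinh s\sin\psi$ are the radii of the orbits, and balls are centered at a point with $t=0$. Below, $\asymp$ means that the ratio stays between positive constants as $t\to\infty$.

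\begin{proof}[Proof of Theorem \ref{th-sharp}]
For (i), let $\Gamma$ consist of the points at distance $R$ from the horizontal axis, together with $(\pm1,0)$. Then $f$ covers the tube of radius $R$ about $\h^{n-1}$. So $E(f)=\partial_\infty\h^{n-1}$, and the sectional curvatures are at least $-1/\cosh^2R$.

For (ii), let $\Gamma$ be given by $|y|=(1-|x|^2)/2$. This curve reaches the unit circle transversally, so $\psi\asymp|d\psi/ds|\asymp e^{-2s}$. Hence $t=s+O(1)$, $a\asymp e^t$ and $b\asymp e^{-t}$. The integrand in \eqref{eq-volume} is comparable to $e^{(n-3)t}$, which gives both claims.

For (iii), fix $\beta>0$ and let $\Gamma$ be given by
$$
\coth s=1+\eta e^{-2\sigma},\qquad \sigma=|\sin\psi|^{-\beta}.
$$
The reciprocal $\chi=\coth s$ of the Euclidean radius is a smooth function of $\psi$, and $\chi''+\chi>0$ if $\eta>0$ is small. So $\Gamma$ is convex. We have $\sinh s\asymp e^\sigma$, $ds/d\sigma\asymp1$ and $|d\psi/d\sigma|\asymp\sigma^{-1-1/\beta}$. Hence $t\asymp e^\sigma\sigma^{-1-1/\beta}$, and
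$$
a\asymp t(\log t)^{1+1/\beta},\qquad b\asymp t\log t .
$$
By \eqref{eq-volume}, $v(r)=O\big(r^n(\log r)^{n-1+(n-2)/\beta}\big)$. It remains to take $\beta$ large.

Finally, consider the proper function $u=\log(1+t^2)$. In (ii), it has finite $q$-energy for all $q\ge1$ if $n=2$, and for all $q>1$ if $n=3$. In (iii), it has finite $q$-energy for all $q>n$. This covers every pair $(n,q)$ not listed in (a) or (b) of Theorem \ref{th-intrinsic}.
\end{proof}

\begin{remark}
The radial projection $\bar f$ of example (i) shows that Theorem \ref{th-extrinsic} is sharp in the sphere as well. The same example shows that the curvature bound in Theorem \ref{th-ricci} cannot be replaced by any negative one. We do not know whether a complete semi-definite hypersurface of $\h^{n+1}$, $n\ge3$, must be embedded if only its scalar curvature is nonnegative.
\end{remark}

\end{document}
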